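# Fixed points of the smoothing transform without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $X\overset d=C+\sum_{j\le N}T_jX_j$ in $\mathbb R^d$, where the $T_j$ are similarities. We prove a structure theorem that assumes only $N<\infty$ a.s. and $\mathbb EN>1$: given the weighted tree, every solution is infinitely divisible, and its Lévy measure is a mixture of semistable ones. Under the standard conditions for the scalar functional equation, we then prove the classical representation for arbitrary $C$, with no extra hypothesis at exponent one. Finally, we show that the classical representation is false without such conditions, even for $X\overset d=N^{-1/\alpha}(X_1+\dots+X_N)$.

## 1. Introduction

### Setting

Let $\mathbb S$ be the group of matrices $g=|g|O$ with $|g|>0$ and $O\in O(d)$. Let $(C,T_1,\dots,T_N)$ be random, with $C\in\mathbb R^d$ and $T_j\in\mathbb S$. Throughout, $N<\infty$ a.s. and $1<\mathbb EN\le\infty$. A *solution* is the law of an $X$ satisfying
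$$X\overset d=C+\sum_{j=1}^NT_jX_j,\tag{1}$$
where the $X_j$ are independent copies of $X$, independent of $(C,T)$.

Let $G$ be the smallest closed subgroup of $\mathbb S$ that a.s. contains all $T_j$. Put
$$S_j=-\log|T_j|,\qquad m(\theta)=\mathbb E\sum_j|T_j|^\theta,\qquad \alpha=\inf\{\theta\ge0:m(\theta)\le1\}.$$
By Fatou's lemma, $\alpha\in(0,\infty]$, and $m(\alpha)\le1$ if $\alpha<\infty$.

Let $\omega$ be the Galton–Watson tree whose vertices carry independent copies $(C(v),T(v))$ of $(C,T)$. Set
$$L(\varnothing)=\mathrm{Id},\quad L(vj)=L(v)T_j(v),\quad S(v)=-\log|L(v)|,\quad W_n^*=\sum_{|v|<n}L(v)C(v).$$
Let $\mathcal F_n$ be generated by the marks in generations below $n$. A *tree functional* is a measurable function $Z$ of $\omega$, and $[Z]_v$ is the same function of the subtree $\omega^v$ rooted at $v$. An *endogenous solution* is a tree functional with $A=C+\sum_jT_j[A]_j$ a.s.

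Write $\Xi=\sum_j|T_j|^\alpha$ and $\tilde\Xi=\sum_j|T_j|^\alpha S_j^+$. Each of the following conditions includes the requirement $m(\alpha)=1$.

- **(H1)** $\mathbb E\sum_j|T_j|^\alpha S_j\in(0,\infty)$ and $\mathbb E\,\Xi\log^+\Xi<\infty$.
- **(H2)** $m(\theta)<\infty$ for some $\theta<\alpha$.
- **(H3)** $\mathbb E\sum_j|T_j|^\alpha S_j=0$, $\mathbb E\sum_j|T_j|^\alpha S_j^2<\infty$, and $\mathbb E[\Xi(\log^+\Xi)^2+\tilde\Xi\log^+\tilde\Xi]<\infty$.

Under each of them there is a nonzero tree functional $W\ge0$, unique up to a constant factor, with $W=\sum_j|T_j|^\alpha[W]_j$ (see §4).

### Previous results

Alsmeyer and Meiners [4] treat $d=1$ with positive non-lattice weights. They show that the solutions are the laws of $W^*+W^{1/\alpha}Y$, where $W^*=\lim W_n^*$ and $Y$ is independent and strictly $\alpha$-stable. They assume (H1) or (H2), which is their condition (A4), and conditions on $C$ that make $W_n^*$ converge. For $\alpha=1$ they also assume
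$$\mathbb E\sum_j|T_j|(S_j^+)^2<\infty.\tag{A5}$$

Iksanov and Meiners [8] extend this to real scalar weights in $\mathbb R^d$. Meiners and Mentemeier [11] extend it to similarities under (H1). Both papers assume that $W_n^*$ converges and, at $\alpha=1$, that (A5) holds. For mixed signs or rotations at $\alpha=1$, they also need spread-out conditions and higher logarithmic moments. In [11] the rotation group must then be finite or contain $SO(d)$.

The monotone solutions of $f(r)=\mathbb E\prod_jf(r|T_j|)$ were determined by Alsmeyer, Biggins and Meiners [2] under (H1) or (H2), and by Alsmeyer and Mallein [3] under (H3).

### New results

Let $\chi(x)=x/(1\vee|x|)$ and $\mathbb R^d_*=\mathbb R^d\setminus\{0\}$. For a measure $\nu$, we write $g\nu$ for its image under $x\mapsto gx$.

**Theorem 1 (no moment conditions).** *If $\alpha>2$, the solutions are the point masses at those $x$ with $x=C+\sum_jT_jx$ a.s.*

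*If $\alpha\le2$, every solution has finite moments of all orders $p\in(0,\alpha)$. The formula*
$$\phi(u)=\mathbb E\exp\Big(i\langle A,u\rangle-\tfrac12u^{\mathsf T}\Sigma u+\int\big(e^{i\langle u,x\rangle}-1-i\langle u,\chi(x)\rangle\big)M(d\theta,dx)\Big)$$
*is a bijection between characteristic functions of solutions and triples $(A,\Sigma,M)$ of tree functionals, modulo null sets, with the following properties. The matrix $\Sigma$ is positive semidefinite, $M$ is a measure on $[\alpha,2)\times\mathbb R^d_*$ integrating $1\wedge|x|^2$, and a.s.*
$$g\Sigma g^{\mathsf T}=|g|^2\Sigma,\qquad gM=|g|^\theta M\qquad\text{for all }g\in G,\tag{2}$$
$$\Sigma=\sum_j|T_j|^2[\Sigma]_j,\qquad M=\sum_j|T_j|^\theta[M]_j,\tag{3}$$
$$A=C+\sum_j\Big(T_j[A]_j+\int\big(\chi(T_jx)-T_j\chi(x)\big)[M]_j(d\theta,dx)\Big).\tag{4}$$

For $d=1$ and positive non-lattice weights, (2) says that $M=W_\pm(d\theta)\,|x|^{-1-\theta}dx$ on $\{\pm x>0\}$, for two random measures $W_\pm$.

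Call a function $\psi$ *homogeneous* if $\psi(g^{\mathsf T}u)=|g|^\alpha\psi(u)$ for all $g\in G$. A *Lévy exponent* is the continuous logarithm, vanishing at $0$, of an infinitely divisible characteristic function. Consider
$$\phi(u)=\mathbb E\exp\big(i\langle A,u\rangle+W\psi(u)\big).\tag{5}$$

**Theorem 2 (classification).** *Let $\alpha\le2$, assume (H1), (H2) or (H3), and let $C$ be arbitrary.*

*(a) If $\alpha\ne1$, the solutions are exactly (5), with $A$ an endogenous solution and $\psi$ a homogeneous Lévy exponent. For $\alpha<1$, an endogenous solution exists if and only if $W_n^*$ converges in probability, and it then equals the limit. For $\alpha>1$, the endogenous solutions are exactly the limits in probability of $W_n^*+\sum_{|v|=n}L(v)z$, over those $z\in\mathbb R^d$ for which the limit exists.*

*(b) Let $\alpha=1$, and suppose (1) has a solution. Then there are a tree functional $A$ and a Lévy exponent $\psi_0$ such that the solutions are exactly (5), with this $A$ and with $\psi$ any Lévy exponent for which $\psi-\psi_0$ is homogeneous. The exponent $\psi_0$ has no Gaussian part, and its Lévy measure satisfies $g\bar\nu=|g|\bar\nu$ for $g\in G$. If an endogenous solution exists, one may take it as $A$, with $\psi_0=0$.*

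Thus the representation in [4] holds without (A5), and those in [8, 11] hold without any of their extra conditions at $\alpha=1$. Theorem 2 also covers (H2) for similarities and (H3) for two-sided solutions.

Dropping the convergence of $W_n^*$ brings in new equations. For example, take $T=(U,1-U)$ with $U$ uniform, $\mathbb EC^2<\infty$ and $\mathbb EC=c$. Then $C'=C+2c\sum_jT_j\log T_j$ is centred, so $A=\sum_vL(v)C'(v)$ converges in $L^2$. Substitution and Theorem 2(b) show that the solutions are exactly
$$\mathbb Ee^{iAu}\cdot\exp\big(i\mu u-\sigma|u|+2icu\log|u|\big),\qquad \mu\in\mathbb R,\quad\sigma\ge\pi|c|.$$

The last theorem shows that (A4) cannot be removed from [4], and that the variable index $\theta$ in Theorem 1 is needed.

**Theorem 3 (counterexamples).** *Let $\alpha\in(0,2)$, $d=1$ and $C=0$. There are non-lattice weights $T_j\in(0,1)$ with $m(\alpha)=1$ such that, for every $\theta\in(\alpha,2]$, some nonzero tree functional $V_\theta\ge0$ satisfies $V_\theta=\sum_jT_j^\theta[V_\theta]_j$. The weights can be chosen to satisfy either of the following:*

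*(a) $T_j=N^{-1/\alpha}$ for all $j\le N$;*

*(b) $\mathbb E\sum_jT_j^\alpha S_j^q<\infty$ for every $q>0$.*

*The functions $\mathbb E\exp(-V_\theta|u|^\theta)$ are characteristic functions of symmetric solutions, no two of which are related by scaling. If $\alpha<1$, the same holds for the nonnegative solutions with Laplace transforms $\mathbb E\exp(-V_\theta r^\theta)$, $\theta\in(\alpha,1]$.*

The family in [4] has only one nonzero symmetric member up to scaling, so it does not contain all these solutions. Example (a) satisfies the second half of (H1), and example (b) satisfies the first half. Hence neither half can be dropped.

Two questions are not settled here. We do not list the solutions of (3)–(4) outside (H1)–(H3). For $\alpha=1$ we give no explicit criterion on $C$ for existence.

**Methods.** Conditioning on the tree comes from Caliebe [6] and [4], and our use of first-passage lines follows [2, 4]. Choquet–Deny arguments are used in [3], after an integrability estimate. Proposition 6 avoids such estimates through an exponentially damped version of the spine measure of [10]. Proposition 9 handles $\alpha=1$ without rates in renewal theory.

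The symbol $\lesssim$ means an inequality up to a deterministic constant.

## 2. Two general lemmas

**Lemma 4.** *If $X$ is a non-constant solution, then $\alpha\le2$ and $\mathbb E|X|^p<\infty$ for $0<p<\alpha$.*

*Proof.* Let $\phi$ be the characteristic function of $X$, and let $f=|\phi|^2$, the characteristic function of $X-X'$ for an independent copy $X'$. By Jensen's inequality, $f(u)\le\mathbb E\prod_jf(T_j^{\mathsf T}u)$. With $\eta$ uniform on the unit ball, put
$$q(r)=\mathbb E[1-f(r\eta)]\asymp\mathbb E[1\wedge r^2|X-X'|^2],\qquad k(x)=-\log q(e^{-x}).$$
Then $k$ has uniformly bounded oscillation on unit intervals, and $\theta:=\liminf_{x\to\infty}k(x)/x$ lies in $[0,2]$.

Fix a large $K$ and let $J=\{j\le N\wedge K:|S_j|\le K\}$. For $f_j\in[0,1]$ we have $1-\prod_jf_j\ge\sum_{j\in J}(1-f_j)\prod_{i\in J}f_i$. By continuity of $f$ at $0$ and rotation invariance of $\eta$, for every $\varepsilon>0$ and all small $r$,
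$$q(r)\ge e^{-\varepsilon}\,\mathbb E\sum_{j\in J}q(r|T_j|).$$
Let $m_K=\mathbb E\sum_{J}e^{-\theta S_j}$, and let $\pi$ be the probability measure $m_K^{-1}\mathbb E\sum_Je^{-\theta S_j}\delta_{S_j}$. Jensen's inequality gives, for $x\ge x_0$,
$$\log m_K-\varepsilon\le\int\big(k(x+s)-k(x)-\theta s\big)\pi(ds).$$
Uniformly in $|s|\le K$, we have $\int_{x_0}^R(k(x+s)-k(x))\,dx=sk(R)+O(1)$. Average over $[x_0,R]$ and let $R\to\infty$ with $k(R)/R\to\theta$. This gives $\log m_K\le\varepsilon$.

Hence $m(\theta)\le1$, so $\alpha\le\theta\le2$. The moment bound follows from $\mathbb P(|X-X'|>e^x)\lesssim e^{-k(x)}$. ∎

This proves Theorem 1 for $\alpha>2$. From now on $\alpha\le2$. Then
$$\max_{|v|=n}|L(v)|\to0\quad\text{a.s.}\tag{6}$$
This is immediate if $m(\alpha)<1$, and it is [5, Theorem 3] if $m(\alpha)=1$.

A *quenched solution* is a tree functional $\Lambda$, with values in the probability measures on $\mathbb R^d$, such that
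$$\Lambda=\delta_C*T_1[\Lambda]_1*\dots*T_N[\Lambda]_N\quad\text{a.s.}\tag{7}$$

**Lemma 5** (cf. [4, 6]). *The map $\Lambda\mapsto\mathbb E\Lambda$ is a bijection from quenched solutions to solutions. Every quenched solution is a.s. infinitely divisible.*

*Proof.* Given a solution $P$, let $\Lambda_n$ be the convolution of $\delta_{W_n^*}$ and the laws $L(v)P$, $|v|=n$. This is a measure-valued martingale with mean $P$. It therefore converges vaguely a.s. to some $\Lambda$ with mean $P$. So $\Lambda$ has mass one, and the convergence is weak. Since $N<\infty$, the recursion for $\Lambda_n$ passes to the limit and gives (7).

By (6), $\Lambda$ is a limit of shifted row sums of a null array. It is therefore infinitely divisible [12, Theorem 9.3].

Conversely, if (7) holds, then $P=\mathbb E\Lambda$ is a solution and $\mathbb E[\Lambda\mid\mathcal F_n]=\Lambda_n$. Thus $P$ determines $\Lambda$. ∎

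Let $(A,\Sigma,\nu)$ be the Lévy triplet of $\Lambda$ relative to $\chi$. It is a measurable function of $\Lambda$, by the convergence criterion for triplets [12, Theorem 8.7]. By uniqueness of triplets, (7) is equivalent to
$$\nu=\sum_jT_j[\nu]_j,\qquad\Sigma=\sum_jT_j[\Sigma]_jT_j^{\mathsf T},\tag{8}$$
together with (4), with $\nu$ in place of $M$.

## 3. A Choquet–Deny theorem on the tree

A tree functional $F$ with values in $C(\mathbb S,\mathbb R)$ is *additive* if a.s. $F(g)=\sum_j[F]_j(gT_j)$ for all $g$.

A *gauge* is an additive $B\ge0$ that depends only on $r=|g|$ and satisfies $B(0+)=0$ and
$$s^2B(r)\le B(sr)\le B(r)\qquad(0<s\le1).\tag{9}$$
An additive $F$ is *controlled* by $B$ if
$$|F(g)|\lesssim B(g),\qquad|F(hg)-F(g)|\le\varepsilon(h)B(g),$$
where $\varepsilon$ is deterministic and $\varepsilon(h)\to0$ as $h\to\mathrm{Id}$. A gauge controls itself.

A gauge defines a finite measure $\mu$ on the infinite rays $\xi=(\xi_n)$ of the tree, by $\mu\{\xi:\xi_{|v|}=v\}=[B]_v(L(v))$. Write $L_n=L(\xi_n)$. For controlled $F$, put
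$$\rho_n^F(g)=[F]_{\xi_n}(gL_n)\big/[B]_{\xi_n}(L_n).$$
For a fixed tree and fixed $g$, this is a bounded martingale under $\mu$. The functions $\rho_n^F$ are locally equicontinuous in $g$. So $\mu$-a.e. they converge locally uniformly to a continuous $\rho^F$, and
$$F(g)=\int\rho^F(g)\,d\mu.\tag{10}$$

**Proposition 6.** *There is a measurable $\Theta(\omega,\xi)\in[0,2]$, depending only on $B$, with the following property. For each controlled $F$, a.s. and $\mu$-a.e.,*
$$\rho^F(gh)=|h|^\Theta\rho^F(g)\qquad(g\in\mathbb S,\ h\in G).$$

*Proof.* We may assume that $B$ is not a.s. zero.

*Step 1: a damped spine measure.* Put $b(\ell,\omega)=B(\ell,\omega)e^{-B(\ell,\omega)}$, $\bar b(\ell)=\mathbb Eb(\ell,\cdot)\in(0,1)$ and $\varphi(\ell)=\mathbb Ee^{-B(\ell)}$. Define a probability measure on pairs (tree, ray) by
$$Q(d\omega,d\xi)=\bar b(1)^{-1}e^{-B(1,\omega)}\mu(d\xi)\,\mathbb P(d\omega).$$
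It has the same null sets as $\mu(d\xi)\mathbb P(d\omega)$. Let $\mathcal G_n=\sigma(\mathcal F_n,\xi_n)$.

For measurable $H\ge0$, write $\tilde H(\ell)=\mathbb E[H(\ell,\cdot)b(\ell,\cdot)]$. Since $e^{-B(1)}=\prod_{|v|=n}e^{-[B]_v(L(v))}$, the branching property gives, for $k\ge0$,
$$Q\big[H(L_{n+k},\omega^{\xi_{n+k}})\mid\mathcal G_n\big]=\frac1{\bar b(\ell)}\,\mathbb E\sum_{|w|=k}\tilde H(\ell L(w))\prod_{|w'|=k,\,w'\ne w}\varphi(\ell L(w'))\bigg|_{\ell=L_n}.\tag{11}$$
For $|\ell|,|h|\le1$, (9) gives $\varphi(\ell g)\ge\varphi(g)$ and $b(\ell h,\omega)\ge|h|^2b(\ell,\omega)$. Define
$$\lambda_k=\mathbb E\sum_{|w|=k}\mathbf 1_{\{|L(w)|\le1\}}|L(w)|^2\prod_{w'\ne w}\varphi(L(w'))\;\delta_{L(w)}.$$
Comparing (11) with its case $k=0$, we get on $\{|L_n|\le1\}$
$$Q\big[H(L_{n+k},\omega^{\xi_{n+k}})\mid\mathcal G_n\big]\ge\int Q\big[H(L_nh,\omega^{\xi_n})\mid\mathcal G_n\big]\lambda_k(dh).\tag{12}$$
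Here $H$ may also depend on a $\mathcal G_n$-measurable parameter. Taking $H=1$ shows that $\lambda_k$ is finite.

*Step 2: asymptotic invariance.* Fix $g$ and let $Z_n=Q[\rho^F(g)\mid\mathcal G_n]$. Then $Z_n\to\rho^F(g)$ in $L^1(Q)$. Apply (12) to
$$H(\ell,\omega)=\big|F(g\ell,\omega)/B(\ell,\omega)-Z_n\big|,$$
with $0/0=0$. The left side has expectation $Q|\rho^F_{n+k}(g)-Z_n|$, which tends to $0$. The ratio on the right side equals $\rho_n^F(gL_nhL_n^{-1})/\rho_n^B(h)$. By (6) and locally uniform convergence,
$$\rho^F(gL_nhL_n^{-1})\to\rho^B(h)\rho^F(g)\quad\text{in }Q\otimes\lambda_k\text{-measure}.\tag{13}$$

*Step 3: passage to the group.* Let $\Gamma=\bigcup_k\operatorname{supp}\lambda_k$, and let $E$ be the support of $\mathbb E\sum_j\delta_{T_j}$. Every product of elements of $E$ with norm less than one lies in $\Gamma$. Since $m(\alpha)<m(0)$, some $a\in E$ has $|a|<1$. For any $a'\in E$, both $a$ and $a^ka'$ lie in $\Gamma$ when $k$ is large. So $\Gamma$ generates $G$ as a closed group.

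By a diagonal argument, there is a subsequence along which (13) holds $Q$-a.s., for all $g$ in a countable dense set, all $k$, and $\lambda_k$-a.e. $h$. Fix such a pair $(\omega,\xi)$ and take a further subsequence with $L_n/|L_n|\to O\in O(d)$. By continuity,
$$\rho^F(gOhO^{-1})=\rho^B(h)\rho^F(g)\qquad(g\in\mathbb S,\ h\in\Gamma).\tag{14}$$

First take $F=B$. The function $\rho^B$ is positive and radial, with $\rho^B(1)=1$. By (14) it is multiplicative on the closed group $\{|h|:h\in G\}$. Thus $\rho^B(h)=|h|^\Theta$ on $G$, and $\Theta\in[0,2]$ by (9).

For general $F$, the $h\in G$ satisfying (14) for all $g$ now form a closed group, which must be $G$. Finally, $O^{-1}GO\subset G$, because $L_n\in G$ and $G$ is closed. Replacing $h$ by $O^{-1}hO$ in (14) completes the proof. ∎

**Proof of Theorem 1.** Let $(A,\Sigma,\nu)$ be the triplet of a quenched solution.

By (8), the entries of $g\Sigma g^{\mathsf T}$ are additive. They are controlled by the gauge $|g|^2\operatorname{tr}\Sigma$, for which $\Theta=2$. Proposition 6 and (10) give the assertions about $\Sigma$.

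Next take the gauge $B(g)=\int(1\wedge|gx|^2)\,\nu(dx)$. It controls $F_f(g)=\int f(gx)\,\nu(dx)$ for every $f\in C_c(\mathbb R^d_*)$. Using countably many $f$, we see that $\mu$-a.e. the measures $L_n[\nu]_{\xi_n}/[B]_{\xi_n}(L_n)$ converge vaguely on $\mathbb R^d_*$ to a measure $\nu_\xi$. By Fatou's lemma, (10) and Proposition 6,
$$\int(1\wedge|x|^2)\,d\nu_\xi\le1,\qquad\nu=\int\nu_\xi\,\mu(d\xi),\qquad h\nu_\xi=|h|^\Theta\nu_\xi\quad(h\in G).$$

Suppose $\nu_\xi\ne0$. Summing over the annuli $|a|^{k+1}<|x|\le|a|^k$, with $a\in G$ and $|a|<1$, shows that $\Theta<2$. It also shows that $\int_{|x|>1}|x|^p\,d\nu_\xi=\infty$ for $p\ge\Theta$. For $p<\alpha$, however, Lemma 4 shows that $\Lambda$ a.s. has a finite $p$th moment. Hence $\int_{|x|>1}|x|^p\,d\nu<\infty$ [12, Theorem 25.3]. Therefore
$$M=\int\delta_\Theta\otimes\nu_\xi\;\mu(d\xi)$$
is carried by $[\alpha,2)\times\mathbb R^d_*$, satisfies (2), and has second marginal $\nu$.

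These properties determine $M$. Indeed,
$$\int f(a^kx)\,\nu(dx)=\int|a|^{k\theta}f(x)\,M(d\theta,dx)\qquad(k\ge0),$$
and polynomials in $|a|^\theta$ are dense in $C[0,2]$. By (8), the measure $\sum_j|T_j|^\theta[M]_j=\sum_jT_j[M]_j$ has the same properties. This proves (3).

Conversely, (2)–(4) imply (7). Lemma 5 and the uniqueness of $M$ give the bijection. ∎

## 4. Estimates under (H1)–(H3)

In §§4–5 we assume one of (H1)–(H3). We use the following published facts.

**(F1)** ([2, Theorems 2.2 and 6.2(a)]; [3, Theorem 1.3].) There is a finite, nonzero tree functional $W\ge0$ with $W=\sum_j|T_j|^\alpha[W]_j$. Let $f:[0,\infty)\to(0,1]$ be nonincreasing, with $f(0+)=1$ and $f(r)=\mathbb E\prod_jf(r|T_j|)$. Then $f(r)=\mathbb E\exp(-p(r)r^\alpha W)$, where $p\ge0$ and $p(r|g|)=p(r)$ for $g\in G$.

**(F2)** Under (H1), $\mathbb EW<\infty$ [10]. Under (H2), $(1-\mathbb Ee^{-sW})/s$ is slowly varying at $0$ [2, Theorem 3.1]. Under (H3), $W=\lim_n\sum_{|v|=n}e^{-\alpha S(v)}S(v)$ a.s. [1, 3].

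**Lemma 7.** *If $F$ is controlled by a gauge, then $F(g)=k(g)W$ a.s., where $k$ is deterministic and $k(gh)=|h|^\alpha k(g)$ for $h\in G$.*

*Proof.* For a gauge $B$, let $f(r)=\mathbb Ee^{-B(r)}$. Martingale convergence gives $e^{-B(r)}=\lim_n\prod_{|v|=n}f(r|L(v)|)$. With $p$ from (F1), the same formula holds for $e^{-p(r)r^\alpha W}$. Hence $B(r)=p(r)r^\alpha W$, and so $\Theta=\alpha$.

Applying this to $B(r)=r^\alpha W'$ shows that every tree functional $W'\ge0$ with $W'=\sum_j|T_j|^\alpha[W']_j$ is a constant multiple of $W$.

Proposition 6 and (10) give $F(gh)=|h|^\alpha F(g)$. Thus $F(g)=\sum_j|T_j|^\alpha[F]_j(g)$, and $|F(g)|\le K_gW$ for a constant $K_g$. Now take $W'=F(g)+K_gW$. ∎

Put
$$\delta(x)=1-\mathbb E\exp(-e^{-\alpha x}W)\asymp\mathbb E[1\wedge e^{-\alpha x}W],\qquad D(x)=e^{\alpha x}\delta(x).$$
Both functions are positive, $\delta$ is nonincreasing, and $D$ is nondecreasing.

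Let $\mathcal T_t$ be the set of vertices $v$ with $S(v)>t$ whose strict ancestors all have $S\le t$. Let $\mathcal H_t$ be generated by the marks of those vertices whose whole ancestral path, endpoint included, has $S\le t$. By (6) there are finitely many such vertices. The $\sigma$-fields $\mathcal H_t$ increase to $\sigma(\omega)$. Given $\mathcal H_t$, the subtrees rooted on $\mathcal T_t$ are independent copies of $\omega$. Almost sure limits in $t$ may be read along an arbitrary fixed sequence.

Martingale convergence for $\exp(-e^{-\alpha x}W)$ gives
$$\sum_{v\in\mathcal T_t}\delta(x+S(v))\to e^{-\alpha x}W,\qquad\sum_{|v|=n}\delta(S(v))\to W\quad\text{a.s.}\tag{15}$$
Define
$$R_{t,c}=\sum_{v\in\mathcal T_t}\frac{S(v)}t\,\delta(S(v))\,\mathbf 1_{\{S(v)>t+c\}}.$$

**Lemma 8.**

1. *For every $\varepsilon>0$, $\lim_{c\to\infty}\limsup_{t\to\infty}\mathbb P(R_{t,c}>\varepsilon)=0$.*
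2. *For $x\ge0$, $\mathbb E\sum_j|T_j|^\alpha(1+|S_j|)D(x+S_j^+)\lesssim D(x)$.*
3. *$\kappa:=\sup_{c>0}\limsup_{t\to\infty}D(t+c)/D(t)<\infty$.*

*Proof.* Let $\hat S_n$ be the random walk with step law $\mathbb E\sum_j|T_j|^\alpha\delta_{S_j}$. Let $\tau_t$ be its first passage time above $t$, and let $Y=\hat S_{\tau_0}$ be its ladder height. We use standard facts on ladder heights [7, Chapters XII and XVIII]. We also use the many-to-one formula: an expected sum over vertices, weighted by $e^{-\alpha S(v)}$, equals the corresponding expectation for the path of $\hat S$ [3, §2].

*Cases (H1) and (H2).* Put $\beta(y)=\sup_{x\ge-1}D(x+y)/D(x)$.

Under (H1), $\beta$ is bounded and $\mathbb E|\hat S_1|+\mathbb EY<\infty$.

Under (H2), $\mathbb Ee^{\eta\hat S_1}=m(\alpha-\eta)\in(1,\infty)$ for all small $\eta>0$. Hence $\hat S_1$ is integrable with nonnegative mean, and $Y$ has an exponential moment (see also [2, Lemma 9.1]). Slow variation gives $\beta(y)\lesssim e^{\varepsilon y}$ for each $\varepsilon>0$.

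In both cases, assertions 2 and 3 follow, and $\mathbb E[(1+Y)\beta(1+Y)]<\infty$.

For assertion 1, let $t,c\ge1$ and $\gamma(x)=(x/t)D(x)\mathbf 1_{\{x>t+c\}}$, a nondecreasing function. Take a vertex $v$ contributing to $R_{t,c}$. The maximum of $S$ over its strict ancestors lies in $(k-1,k]$ for some integer $0\le k\le\lceil t\rceil$. Then $v\in\mathcal T_k$, and $v$ has an ancestor $w\in\mathcal T_{k-1}$ with $S(w)\le k$.

A walk started in $(k-1,k]$ has a bounded expected number of ladder points in that interval. So, given $\mathcal H_{k-1}$, the expected contribution of these $v$ is at most a constant times
$$\mathbb E\gamma(k+Y)\sum_{w\in\mathcal T_{k-1}}e^{-\alpha S(w)}\le\frac{\mathbb E\gamma(k+Y)}{D(k-1)}\,Z_k,\qquad Z_k=\sum_{w\in\mathcal T_{k-1}}\delta(S(w)).$$
Here $Z_k$ is $\mathcal H_{k-1}$-measurable, and $\sup_kZ_k<\infty$ a.s. by (15).

At most $\min(t+2,Y+1)$ values of $k$ satisfy $k+Y>t+c$, and none do unless $Y>c-1$. Therefore, uniformly in $t\ge1$,
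$$\mathbb E\big[R_{t,c};\ \sup_kZ_k\le K\big]\lesssim K\,\mathbb E\big[(1+Y)\beta(1+Y);\ Y>c-1\big].$$
This proves assertion 1.

*Case (H3).* The walk is centred with finite positive variance. Its ladder heights therefore have finite means, and its overshoots are tight. For $b>0$, let $\sigma$ be its first passage time below $-b$, and let $\Omega_b=\{\inf_vS(v)\ge-b\}$. The maximal inequality for $\sum_{|v|=n}e^{-\alpha S(v)}$ gives $\mathbb P(\Omega_b^c)\le e^{-\alpha b}$. For $t\ge1$,
$$\mathbb E|\hat S_\sigma|\lesssim1+b,\qquad\mathbb P(\tau_t<\sigma)\le K_b/t,\qquad\mathbb E[\tau_t\wedge\sigma]\le K_bt.\tag{16}$$
The first bound is Wald's identity for the descending ladder heights. The second follows from the first by optional stopping. For the third, split the path at its descending ladder times and use duality. This bounds the expected number of visits to $[-b,t]$ before $\sigma$ by the product of the descending ladder renewal function at $b$ and the ascending one at $t+b$.

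By (F2), Fatou's lemma and optional stopping,
$$\mathbb E[W;\Omega_b]\le\liminf_n\mathbb E[\hat S_n+b;\ \sigma>n]\lesssim1+b.$$
Hence $D(b)\le\mathbb E[W\wedge e^{\alpha b}]\lesssim1+b$. It follows that
$$\mathbb E[R_{t,c};\Omega_b]\lesssim t^{-1}\,\mathbb E\big[\hat S_{\tau_t}^2;\ \tau_t<\sigma,\ \hat S_{\tau_t}>t+c\big].$$

Paths whose last step exceeds $t/2$ contribute at most
$$9t^{-1}\,\mathbb E[\tau_t\wedge\sigma]\;\mathbb E[\hat S_1^2;\hat S_1>t/2],$$
which tends to $0$. On the other paths, $\hat S_{\tau_t}\le3t/2$ and $\tau_{t/2}<\tau_t$. By the strong Markov property at $\tau_{t/2}$, they contribute at most
$$\tfrac94\,t\;\mathbb P(\tau_{t/2}<\sigma)\,\sup_{y\ge0}\mathbb P(\hat S_{\tau_y}-y>c).$$
Assertion 1 follows on letting $t$, then $c$, then $b$ tend to infinity.

Finally, $t\sum_{\mathcal T_t}e^{-\alpha S(v)}$ is tight by (16), and
$$\sum_{\mathcal T_t}\delta(S(v))\le e^{\alpha c}D(t)\sum_{\mathcal T_t}e^{-\alpha S(v)}+R_{t,c}.$$
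If $\liminf D(t)/t$ were $0$, then (15) and assertion 1 would force $W=0$. Thus $D(t)\asymp1+t$ for $t\ge0$, which gives assertions 2 and 3. ∎

We record two further tools. Let $N_t=\#\{v\in\mathcal T_t:S(v)\le t+c_0\}$. Then $N_t\delta(t)\ge\sum_{\mathcal T_t}\delta(S(v))-R_{t,c_0}$. So we can fix $c_0$ and $\varepsilon_0>0$ such that
$$\mathbb P\big(N_t\ge\varepsilon_0/\delta(t)\big)\ge\varepsilon_0\quad\text{for all large }t.\tag{17}$$

Next, suppose a tree functional can be written as $Z=z_t+\sum_{v\in\mathcal T_t}\zeta_v$. Suppose $z_t$ is $\mathcal H_t$-measurable and that, given $\mathcal H_t$, the $\zeta_v$ are independent and form a null array. The conditional law of $Z$ given $\mathcal H_t$ converges a.s. to the point mass at $Z$. The convergence criterion for null arrays [9, Chapter 15] then gives, a.s. and for every $\varepsilon>0$,
$$\sum_{v\in\mathcal T_t}\mathbb P(|\zeta_v|>\varepsilon\mid\mathcal H_t)\to0,\qquad z_t+\sum_{v\in\mathcal T_t}\mathbb E[\chi(\zeta_v)\mid\mathcal H_t]\to Z.\tag{18}$$

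## 5. Proof of Theorem 2

Apply Lemma 7 to the functionals used in the proof of Theorem 1. Every quenched solution then has $\nu=W\bar\nu$ and $\Sigma=W\bar\Sigma$, with deterministic $\bar\nu$ and $\bar\Sigma$ satisfying
$$g\bar\nu=|g|^\alpha\bar\nu,\qquad g\bar\Sigma g^{\mathsf T}=|g|^\alpha\bar\Sigma\qquad(g\in G).\tag{19}$$
In particular, $\bar\nu(|x|>s)\lesssim s^{-\alpha}$. Also $\bar\Sigma=0$ if $\alpha<2$, and $\bar\nu=0$ if $\alpha=2$.

### The case $\alpha\ne1$

According as $\alpha<1$, $1<\alpha<2$ or $\alpha=2$, let $\psi(u)$ be
$$\int(e^{i\langle u,x\rangle}-1)\,d\bar\nu,\qquad\int(e^{i\langle u,x\rangle}-1-i\langle u,x\rangle)\,d\bar\nu,\qquad-\tfrac12u^{\mathsf T}\bar\Sigma u.$$
This $\psi$ is homogeneous. After adding a constant vector times $W$ to $A$, the exponent of $\Lambda$ is $i\langle A,u\rangle+W\psi(u)$. For any homogeneous $\psi$, such an exponent satisfies (7) exactly when $A$ is an endogenous solution. This proves the first assertion of (a).

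The limits described in (a) are endogenous solutions, because $N<\infty$. Conversely, let $A$ be an endogenous solution.

If $\alpha>1$, then $A$ is integrable by Lemma 4. Hence
$$A=\lim_n\mathbb E[A\mid\mathcal F_n]=\lim_n\Big(W_n^*+\sum_{|v|=n}L(v)\,\mathbb EA\Big).$$

If $\alpha<1$, apply (18) with $\zeta_v=L(v)[A]_v$. It gives $N_t\,\mathbb P(|A|>e^t)\to0$, so $\mathbb P(|A|>e^t)=o(\delta(t))$ by (17). Since $D$ is nondecreasing and $\alpha<1$,
$$\mathbb E[1\wedge e^{-x}|A|]=\int_{-\infty}^xe^{y-x}\,\mathbb P(|A|>e^y)\,dy=o(\delta(x)).$$
By (6) and (15), $A-W_n^*=\sum_{|v|=n}L(v)[A]_v\to0$ in probability. This proves (a).

### The case $\alpha=1$

**Proposition 9.** *Let $\alpha=1$, let $A$ be an $\mathbb R^d$-valued tree functional, and let $a:\mathbb R\to\mathbb R^d$ be Lipschitz. Put $A_x=A+a(x)W$, and suppose that a.s.*
$$A_x=\sum_jT_j\big([A]_j+a(x+S_j)[W]_j\big)\qquad\text{for all }x.\tag{20}$$
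*Then $A_0=zW$ for a deterministic $z$, and $gA_{-\log|g|}=|g|A_0$ for all $g\in G$.*

*Proof. Step 1: tails and truncated means.* Iterate (20) and apply (18) to $A_0$, with $\zeta_v=L(v)([A]_v+a(S(v))[W]_v)$. This is a null array because $e^{-x}A_x\to0$. For each $v$ counted by $N_t$, the Lipschitz property gives
$$\mathbb P(|A_t|>e^t)\le\mathbb P\big(|\zeta_v|>e^{-c_0}/2\mid\mathcal H_t\big)+K\delta(t).$$
So (17) and (18) yield $\mathbb P(|A_t|>e^t)\lesssim\delta(t)$ for large $t$. This extends to all real $t$, since $\delta$ is positive and nonincreasing.

For $y\le x$, it follows that
$$\mathbb P(|A_x|>2e^y)\lesssim(1+x-y)\delta(y)\le(1+x-y)e^{x-y}\delta(x).$$
Integrating against $e^{2(y-x)}dy$ gives
$$\mathbb E[1\wedge e^{-2x}|A_x|^2]\lesssim\delta(x)\qquad(x\in\mathbb R).\tag{21}$$

Let $I(x)=e^x\,\mathbb E\chi(e^{-x}A_x)$, the mean of the projection of $A_x$ onto the ball of radius $e^x$. For $0\le y\le1$,
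$$|I(x+y)-I(x)|\lesssim\mathbb E[W\wedge e^x]+e^x\,\mathbb P(|A_x|>e^x)\lesssim D(x).$$
Consequently,
$$|I(x+y)-I(x)|\lesssim(1+|y|)D(x+y^+)\qquad(x,y\in\mathbb R).\tag{22}$$
The second part of (18), applied to $e^{-x}A_x$, reads
$$A_x=\lim_{t\to\infty}\sum_{v\in\mathcal T_t}L(v)\,I(x+S(v)).\tag{23}$$

*Step 2: large truncated means point in an invariant direction.* Let $O_j=T_j/|T_j|$. For unit vectors $u$, let $\phi_x(u)=\mathbb E\exp(ie^{-x}\langle u,A_x\rangle)$. By (21),
$$e^x(\phi_x(u)-1)=i\langle u,I(x)\rangle+O(D(x)).$$
By (20), $\phi_x(u)=\mathbb E\prod_j\phi_{x+S_j}(O_j^{\mathsf T}u)$. Telescoping the product gives
$$\phi_x(u)-1=\mathbb E\sum_j\Pi_j\big(\phi_{x+S_j}(O_j^{\mathsf T}u)-1\big),\qquad\Pi_j=\prod_{l<j}\phi_{x+S_l}(O_l^{\mathsf T}u).$$
Using (22) and Lemma 8(2), we obtain for $x\ge0$
$$\langle u,I(x)\rangle=\mathbb E\sum_j\Pi_j\langle u,T_jI(x)\rangle+O(D(x)).$$
By dominated convergence, $\mathbb E\sum_j|T_j||1-\Pi_j|\to0$ as $x\to\infty$. With $\bar T=\mathbb E\sum_jT_j$, this gives
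$$|I(x)-\bar TI(x)|\le O(D(x))+o(1)\,|I(x)|.\tag{24}$$
If a unit vector $e_*$ satisfies $\bar Te_*=e_*$, then $\mathbb E\sum_j|T_j|(1-\langle e_*,O_je_*\rangle)=0$. Hence $O_je_*=e_*$ for all $j$, a.s.

*Step 3: $H=|I|/D$ is bounded on $[0,\infty)$.* By (22), $H(x)\lesssim1+x$. Suppose that $H(s_k)\to\infty$ for some $s_k\to\infty$. Choose $t_k\ge s_k$ with $H(t_k)/t_k\ge\frac12\sup_{x\ge s_k}H(x)/x$. Then
$$H(t_k)\to\infty,\qquad H(x)\le2H(t_k)\,x/t_k\quad(x\ge t_k).\tag{25}$$
Pass to a subsequence with $I(t_k)/|I(t_k)|\to e_*$. By (24), $\bar Te_*=e_*$, so $L(v)^{\mathsf T}e_*=e^{-S(v)}e_*$ for all $v$. Now (23) gives
$$\sum_{v\in\mathcal T_{t_k}}e^{-S(v)}\,\frac{\langle e_*,I(S(v))\rangle}{H(t_k)}\to0\quad\text{a.s.}$$

Fix $c$. By (25), the terms with $S(v)>t_k+c$ have total absolute value at most $2R_{t_k,c}$. By (22), each remaining term equals $e^{-S(v)}D(t_k)(1+o(1))$, uniformly in $v$. For large $k$ this is at least $\delta(S(v))/(2\kappa)$, by Lemma 8(3). Using (15), we obtain
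$$W\le(1+4\kappa)R_{t_k,c}+o(1).$$
Since $c$ is arbitrary, Lemma 8(1) forces $W=0$, a contradiction.

*Step 4: conclusion.* By Step 3, (23) and (15), we have $|A_x|\lesssim W$ uniformly in $x$. By (20), each coordinate of $g\mapsto gA_{-\log|g|}$ is additive. The bound just proved and the Lipschitz property show that it is controlled by the gauge $|g|W$. Lemma 7 completes the proof. ∎

**Proof of Theorem 2(b).** Let $\Lambda$ be a quenched solution, with triplet $(A,0,W\bar\nu)$. Put
$$a(x)=\int\big(e^x\chi(e^{-x}y)-\chi(y)\big)\bar\nu(dy),\qquad A_x=A+a(x)W.$$
Then $a(0)=0$. The function $a$ is Lipschitz, since the $x$-derivative of the integrand has norm $e^x\mathbf 1_{\{|y|>e^x\}}$ and $\bar\nu(|y|>e^x)\lesssim e^{-x}$.

The first entry of the triplet of $g\Lambda$ is $gA_{-\log|g|}$. Scaling (7) by $e^{-x}$ therefore gives (20), with an extra term $C$ on the right.

Fix one quenched solution $\Lambda^0$, with exponent $\Psi^0(u)=i\langle A^0,u\rangle+W\psi_0(u)$. For any other quenched solution $\Lambda$, with exponent $\Psi$, the difference $A_x-A_x^0$ satisfies (20). Proposition 9 has two consequences.

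First, $A-A^0=zW$. Hence $\Psi(u)=i\langle A^0,u\rangle+W\psi(u)$ for a deterministic Lévy exponent $\psi$.

Second, together with (19), it shows that for $g\in G$ the difference of the triplets of $g\Lambda$ and $g\Lambda^0$ is $|g|$ times the difference of the triplets of $\Lambda$ and $\Lambda^0$. Thus $\psi-\psi_0$ is homogeneous.

Conversely, if $\psi$ is a Lévy exponent and $\psi-\psi_0$ is homogeneous, then $\Psi^0+W(\psi-\psi_0)$ is the exponent of a quenched solution. If an endogenous solution exists, we may take $\Lambda^0$ to be the point mass at it, and then $\psi_0=0$. ∎

For positive scalar weights and $\alpha>1$ there is at most one endogenous solution, as in [4]. Indeed, the difference $Z$ of two satisfies $\mathbb E[Z\mid\mathcal F_n]=\sum_{|v|=n}L(v)\,\mathbb EZ$. Since $m(1)>1$, this forces $\mathbb EZ=0$, and then $Z=0$.

## 6. Proof of Theorem 3

We construct non-lattice weights $t_j\in(0,2/3]$ with $\mathbb E\sum_jt_j=1$. For every $\gamma>1$ they will admit a nonzero tree functional $V\ge0$ with $V=\sum_jt_j^\gamma[V]_j$.

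This suffices. Take $T_j=t_j^{1/\alpha}$ and $\gamma=\theta/\alpha$. Then $-V_\theta|u|^\theta$ is the exponent of a quenched solution. By Lemma 5 a solution determines its quenched exponent, so different $\theta$ give solutions not related by scaling. The same argument with one-sided stable laws, or point masses when $\theta=1$, gives the nonnegative solutions.

The construction uses rare, very large families. The size of each family is chosen so that a law of large numbers holds for the next, rarer, type among its descendants.

### The weights

Each vertex independently has type $J=k\ge1$ with probability $p_k$. A vertex of type $k$ has $n_k$ *small* children of weight $a_k$ and $b_k$ *large* children of weight $1/2$. Let $n_1=2$, $b_1=0$ and $p_2=1/100$. For $k\ge2$ and positive integers $l_k$, put
$$n_k=3^{l_k^2},\qquad p_{k+1}=16^k/n_k.$$
The two examples are:

- (a) $a_k=1/n_k$ and $b_k=0$;
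- (b) $a_k=3^{-l_k}/n_k$ and $b_k=\lceil4^{-k}/p_k\rceil$.

Let $\pi_1=1$ and $\pi_k=a_2\cdots a_k$. We choose the $l_k$ inductively. Given $p_k$ and $\pi_{k-1}$, first choose $s_k\in(0,1)$ with
$$(3/\pi_{k-1})^{1-s_k}(1-p_k/2)\le1-p_k/4.\tag{26}$$
Then choose $l_k$ so large that
$$(2^k/\pi_k)^{s_k}\cdot4p_{k+1}/p_k\le2^{-k}.\tag{27}$$
This is possible because $a_k^{-s_k}/n_k\to0$ as $l_k\to\infty$.

By (27), $p_{k+1}\le p_k/4$. Hence $p_k\le0.16\cdot4^{-k}$ and $b_kp_k\le2\cdot4^{-k}$ for $k\ge2$. Put $p_1=1-\sum_{k\ge2}p_k\ge74/75$, and choose $a_1$ so that $\mathbb E\sum_jt_j=1$. In (a), $a_1=1/2$. In (b), $a_1\in[1/3,2/3]$, because the types $k\ge2$ contribute at most $1/75+1/12$.

Both $1/2$ and a power of $1/3$ occur as weights, so the weights are non-lattice. In (a), $t_j=1/N$. In (b), $\mathbb E\sum_jt_j|\log t_j|^q<\infty$ for all $q>0$, since $\sum_kp_k3^{-l_k}l_k^{2q}<\infty$.

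### Approximations to $V$

Fix $\gamma>1$; constants may depend on $\gamma$. Let $\varrho=\mathbb E\sum_jt_j^\gamma<1$, and let $\ell(v)$ be the product of the weights along the path to $v$.

For $k\ge2$, let $\mathcal L_k$ be the set of vertices of type $k$ whose strict ancestors all have smaller type. Put $Y_k=\sum_{v\in\mathcal L_k}\ell(v)^\gamma$. With $J$ the type of the root,
$$Y_k=\mathbf 1_{\{J=k\}}+\mathbf 1_{\{J<k\}}\sum_jt_j^\gamma[Y_k]_j.\tag{28}$$
Summing over generations gives $p_k\le\mathbb EY_k\le p_k/(1-\varrho)$.

On $\{J<k\}$ we have $\sum_jt_j\le2+b_J\le1/p_k$. Hence $\mathbb E[(\sum_jt_j)^2;J<k]\le1/p_k$, and (28) gives
$$\mathbb EY_k^2\le p_k+\varrho\,\mathbb EY_k^2+(\mathbb EY_k)^2/p_k.$$
Applying this recursion first to sums truncated at finite depth, we conclude that $\mathbb EY_k^2\lesssim p_k$.

Call an edge from a vertex of type $k$ to a small child a *$k$-edge*. Decompose
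$$Y_{k+1}=Y_k'+\sum_{v\in\mathcal L_k}\ell(v)^\gamma(U_v+U_v').\tag{29}$$
Here $Y_k'$ collects the vertices of $\mathcal L_{k+1}$ whose path contains no $k$-edge. Every other vertex of $\mathcal L_{k+1}$ descends from a unique $v\in\mathcal L_k$. Its weight relative to $v$, raised to the power $\gamma$, is counted in $U_v$ if its path passes through a small child of $v$, and in $U_v'$ otherwise. Given $\mathcal L_k$ and its weights, each pair $(U_v,U_v')$ has the law of a fixed pair $(U,U')$.

*The main term.* The variable $U$ is $a_k^\gamma$ times a sum of $n_k$ independent copies of $Y_{k+1}$. Thus
$$u_k:=\mathbb EU\ge a_k^\gamma n_kp_{k+1}\ge a_k^\gamma,\qquad\frac{\operatorname{Var}U}{u_k^2}\lesssim\frac1{n_kp_{k+1}}=16^{-k}.$$
Splitting paths at their first $k$-edge gives $\mathbb EU'\le b_kp_ku_k/(1-\varrho)\lesssim4^{-k}u_k$. Therefore
$$\mathbb E\big|(U+U')/u_k-1\big|\lesssim4^{-k}.\tag{30}$$

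*The remainder.* Paths counted in $Y_k'$ use only edges that leave vertices of type at most $k$ and are not $k$-edges. The expected total weight of such edges at a vertex is at most $1-p_k/2$. Indeed, in (a) the omitted $k$-edges carry expected weight $p_k$. In (b), the omitted edges from vertices of type $k+1$ to their large children carry at least $4^{-k}/8\ge p_k/2$.

Every edge used has weight at least $\pi_{k-1}/3$. By (26), the expected sum of the $s_k$th powers of these weights is at most $1-p_k/4$. Subadditivity of $x\mapsto x^{s_k/\gamma}$ now gives
$$\mathbb E(Y_k')^{s_k/\gamma}\le p_{k+1}\sum_{n\ge0}(1-p_k/4)^n=4p_{k+1}/p_k.$$
By Markov's inequality and (27),
$$\mathbb P\big(\pi_k^{-\gamma}Y_k'>2^{-k\gamma}\big)\le2^{-k}.\tag{31}$$

### Convergence

Let $V^{(k)}=Y_k/(u_2\cdots u_{k-1})$, and note that $u_2\cdots u_k\ge\pi_k^\gamma$. Apply the conditional Markov inequality to the sum in (29), using (30). Together with (31) and the Borel–Cantelli lemma, this shows that a.s., for all large $k$,
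$$(1-2^{-k})V^{(k)}\le V^{(k+1)}\le(1+2^{-k})V^{(k)}+2^{-k}.$$
So $V^{(k)}$ converges a.s. to a finite limit $V$. Moreover, $V>0$ a.s. on the event that $Y_k>0$ for infinitely many $k$.

Let $z=\mathbb P(Y_k=0)$. Then $z<1$, and $z\le p_1z^2+1-p_1$ by (28). Hence $z\le(1-p_1)/p_1<1/2$, and so $\mathbb P(V>0)\ge1/2$.

Finally, for $k>J$, (28) reads $V^{(k)}=\sum_jt_j^\gamma[V^{(k)}]_j$. Letting $k\to\infty$ gives $V=\sum_jt_j^\gamma[V]_j$. ∎
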